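\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rn}{\mathbb{R}^d}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Proof}{\noindent\textbf{Proof:} \ }
\newcommand{\qed}{\hspace*{\fill} $\Box$\medskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\title{{\sc A short proof of the surjectivity of Euler operators on temperate distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\em Key words and phrases:} Euler operators, temperate distributions, a priori estimates, power weights.}}

\begin{abstract}
By a theorem of D.~Vogt, the operator $P(x_1\partial_1,\dots,x_d\partial_d)$ maps the space of temperate distributions on $\Rn$ onto itself for every non-zero polynomial $P$. We give a short self-contained proof. It rests on an integration by parts against power weights, a finite difference and the Hahn-Banach theorem, and it needs no separate treatment of the coordinate hyperplanes.
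\end{abstract}

This note gives an elementary proof of a theorem of Vogt \cite[Theorem 3.5]{V1}: if $P$ is a non-zero polynomial and $\theta_j=x_j\,\partial/\partial x_j$, then the Euler operator $P(\theta)$ is surjective on $\cS'(\Rn)$. The choice of the space matters. Surjectivity fails in general on $C^\infty(\Rn)$, where the range was determined by Doma\'nski-Langenbruch \cite{DL}, and for $d\ge3$ also on $\mathscr{D}'(\Rn)$, see \cite{V2}. The latter paper uses the theorem to obtain surjectivity on the distributions of finite order.

The proof in \cite{V1}, the only earlier one known to us, first solves the equation on each open quadrant by means of logarithmic coordinates and Wagner's fundamental solution \cite{W}. This leaves an error on the union of the coordinate hyperplanes. The error is decomposed with the help of tensor products of nuclear Fr\'echet spaces, and then removed by an induction on the dimension, which uses the structure of distributions carried by a hyperplane and a separate study of the case $d=1$.

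We work on the whole of $\Rn$, so that no such error arises. For each weight $|x_1|^{-a_1}\cdots|x_d|^{-a_d}$ with $0\le a_j<1$ the operator $P(\theta)$ commutes with its formal adjoint, and therefore controls it in the weighted $L_2$-norm. A finite linear combination of these adjoints is the identity. Since the weights are locally integrable, this gives an a priori estimate for all Schwartz functions, flat on the hyperplanes or not. Commuting with $x^\alpha\partial^\beta$ only translates $P$, so this single estimate yields estimates for all semi-norms of $\cS(\Rn)$, and the theorem follows by duality.

Two of the ideas come from the theory of operators with constant coefficients. The comparison of an operator with its commuting adjoint underlies H\"ormander's $L_2$-inequality \cite{H} and Rosay's proof \cite{R} of the Malgrange-Ehrenpreis theorem. Recovering a constant from translates of the conjugate polynomial is the device behind the formula of Wagner \cite{W}, which has a predecessor in K\"onig \cite{K}. Section 2 may be read as a version of that formula in terms of norms. No result of these papers is assumed.

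\section{Preliminaries}

Functions and polynomials are complex valued, and $\cS=\cS(\Rn)$ is the Schwartz space with the semi-norms $\|x^\alpha\partial^\beta\vp\|_{L_\infty}$, $\alpha,\beta\in\N_0^d$. We write $\overline{P}$ for the polynomial whose coefficients are conjugate to those of $P$, and we put
$$\one=(1,\dots,1),\qquad \rho(x)=(1+x_1^2)\cdots(1+x_d^2).$$

The operators $\theta_j=x_j\partial_j$ map $\cS$ continuously into itself and commute with each other. The transpose of $\theta_j$ is $-1-\theta_j$, so for $U\in\cS'$ and $\vp\in\cS$
\begin{equation}\label{transpose}
\langle P(\theta)U,\vp\rangle=\langle U,P^*(\theta)\vp\rangle,\qquad\text{where } P^*(z)=P(-\one-z).
\end{equation}
The product rule gives $\partial_j\theta_j=(\theta_j+1)\partial_j$ and $x_j\theta_j=(\theta_j-1)x_j$, while $\partial_j$ and $x_j$ commute with $\theta_k$ for $k\ne j$. Hence
\begin{equation}\label{shift}
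x^\alpha\partial^\beta\,P(\theta)=P(\theta+\beta-\alpha)\,x^\alpha\partial^\beta .
\end{equation}

\section{An estimate with power weights}

For $a\in[0,1)^d$ and $\vp,\psi\in\cS$ let
$$w_a(x)=\prod_{j=1}^d|x_j|^{-a_j},\qquad (\vp,\psi)_a=\int_{\Rn}\vp\,\overline{\psi}\,w_a\,dx,\qquad \|\vp\|_a=(\vp,\vp)_a^{1/2}.$$
We have $w_a\ge\rho^{-2}$ because $|x_j|^{a_j}\le1+x_j^2$, and $C_a^2:=\int w_a\,\rho^{-2}\,dx<\infty$ because $0\le a_j<1$. Thus
\begin{equation}\label{compare}
\|\vp/\rho\|_{L_2}\le\|\vp\|_a\le C_a\,\|\rho\,\vp\|_{L_\infty}.
\end{equation}

\begin{lemma}\label{normal}
For every polynomial $P$, every $a\in[0,1)^d$ and every $\vp\in\cS$
$$\|\overline{P}(a-\one-\theta)\vp\|_a=\|P(\theta)\vp\|_a.$$
\end{lemma}

\Proof Since $a_j<1$, the function $t\,|t|^{-a_j}$ is locally absolutely continuous on all of $\R$, with derivative $(1-a_j)|t|^{-a_j}$. We may therefore integrate by parts in $x_j$ over the whole line. For $\vp,\psi\in\cS$ this gives
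$$\int\theta_j(\vp\overline{\psi})\,w_a\,dx=(a_j-1)\int\vp\overline{\psi}\,w_a\,dx,$$
that is, $(\theta_j\vp,\psi)_a=(\vp,(a_j-1-\theta_j)\psi)_a$. So $A=P(\theta)$ and $B=\overline{P}(a-\one-\theta)$ are adjoint to each other on $\cS$ with respect to $(\cdot,\cdot)_a$. Being polynomials in $\theta$ they commute, and
$$(A\vp,A\vp)_a=(\vp,BA\vp)_a=(\vp,AB\vp)_a=(B\vp,B\vp)_a,$$
as claimed. \qed

We now let the weight vary.

\begin{proposition}\label{basic}
For every polynomial $P\ne0$ there is a constant $C$ such that
$$\|\vp/\rho\|_{L_2}\le C\,\|\rho\,P(\theta)\vp\|_{L_\infty}\quad\text{for all }\vp\in\cS.$$
\end{proposition}

\Proof Let $m$ be the degree of $P$ and $P_m$ its principal part. As $P_m$ cannot vanish on an open cube, there is $\eta\in(0,\frac1{m+1})^d$ with $P_m(\eta)\ne0$. For fixed $z$, the function $t\mapsto\overline{P}(t\eta-\one-z)$ is a polynomial of degree $m$ with leading coefficient $\overline{P_m(\eta)}$. Its $m$-th difference is therefore
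$$\sum_{k=0}^m(-1)^{m-k}\binom mk\,\overline{P}(k\eta-\one-z)=m!\,\overline{P_m(\eta)}.$$
In this polynomial identity we replace $z$ by $\theta$, apply both sides to $\vp$, divide by $\rho$ and take $L_2$-norms. The left inequality in (\ref{compare}) and Lemma \ref{normal}, both used with $a=k\eta\in[0,1)^d$ in the $k$-th term, yield
\begin{equation}\label{sum}
\begin{split}
m!\,|P_m(\eta)|\,\|\vp/\rho\|_{L_2}&\le\sum_{k=0}^m\binom mk\|\overline{P}(k\eta-\one-\theta)\vp\|_{k\eta}\\
&=\sum_{k=0}^m\binom mk\|P(\theta)\vp\|_{k\eta}.
\end{split}
\end{equation}
The right inequality in (\ref{compare}) completes the proof. \qed

\section{Euler operators on $\cS(\Rn)$ and on its dual}

Proposition \ref{basic} holds for all translates of $P$, and by (\ref{shift}) this suffices to control the whole topology of $\cS$.

\begin{lemma}\label{embed}
Let $P\ne0$. For every continuous semi-norm $p$ on $\cS$ there is a continuous semi-norm $q$ on $\cS$ such that $p(\vp)\le q(P(\theta)\vp)$ for all $\vp\in\cS$.
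\end{lemma}

\Proof We apply Proposition \ref{basic} to the non-zero polynomial $P(z+\beta-\alpha)$ and the function $x^\alpha\partial^\beta\vp$. By (\ref{shift}) the result is
$$\|(x^\alpha\partial^\beta\vp)/\rho\|_{L_2}\le C_{\alpha,\beta}\,\|\rho\,x^\alpha\partial^\beta P(\theta)\vp\|_{L_\infty}.$$
Every differential operator $L$ with polynomial coefficients is a linear combination of operators $x^\alpha\partial^\beta$. So the assertion holds for all semi-norms of the form $\vp\mapsto\|(L\vp)/\rho\|_{L_2}$.

These semi-norms define the topology of $\cS$. Indeed, the fundamental theorem of calculus and the Cauchy-Schwarz inequality give
$$\|x^\alpha\partial^\beta\vp\|_{L_\infty}\le\|\partial_1\cdots\partial_d(x^\alpha\partial^\beta\vp)\|_{L_1}\le\|1/\rho\|_{L_2}\,\|(L\vp)/\rho\|_{L_2}$$
with $L\vp=\rho^2\,\partial_1\cdots\partial_d(x^\alpha\partial^\beta\vp)$. \qed

Vogt's theorem is the dual form of this lemma.

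\begin{theorem}\label{main}
For every $d\ge1$ and every polynomial $P\ne0$ in $d$ variables, $P(\theta)$ maps $\cS'(\Rn)$ onto $\cS'(\Rn)$.
\end{theorem}

\Proof Let $T\in\cS'$. Lemma \ref{embed}, applied to $P^*\ne0$ and $p(\vp)=|\langle T,\vp\rangle|$, provides a continuous semi-norm $q$ with
$$|\langle T,\vp\rangle|\le q(P^*(\theta)\vp)\quad\text{for all }\vp\in\cS.$$
Hence $P^*(\theta)\vp\mapsto\langle T,\vp\rangle$ is a well defined linear form on the subspace $P^*(\theta)\cS$, and it is bounded by $q$. By the Hahn-Banach theorem it extends to some $U\in\cS'$. Then $\langle U,P^*(\theta)\vp\rangle=\langle T,\vp\rangle$ for all $\vp\in\cS$, which by (\ref{transpose}) means $P(\theta)U=T$. \qed

We close with a by-product of the method: if $g$ is a measurable function of polynomial growth, then $P(\theta)f=g$ has a temperate solution $f$ which is a locally integrable function. Suppose first that $\rho g\in L_2$. By (\ref{sum}) for $P^*$ we have $|\int g\vp\,dx|\le C\|P^*(\theta)\vp\|_{L_2(w\,dx)}$, where $w=\sum_{k=0}^m w_{k\eta}$. The theorems of Hahn-Banach and Riesz then give a solution $f=vw$ with $v\in L_2(w\,dx)$, and $f/\rho\in L_1$ by the Cauchy-Schwarz inequality. In general $g=\rho^Nh$ for some $N\in\N$ and some $h$ with $\rho h\in L_2$. We write $\rho^N=\sum_\alpha c_\alpha x^\alpha$ and solve $P(\theta+\alpha)f_\alpha=h$ in the way just described. By (\ref{shift}), $f=\sum_\alpha c_\alpha x^\alpha f_\alpha$ is the required solution.

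\end{document}
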